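\documentclass[11pt]{iopart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\nn}{\nonumber}

\begin{document}

\title[Optimal decoupling of the GEM vector]{Gravitational perturbations on LRS class II and Kerr--NUT--(A)dS space-times: optimal decoupling of the GEM vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

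\begin{abstract}
Burston showed that a gauge-invariant form of the {\it gravito-electromagnetic} (GEM) 2-vector obeys a decoupled fourth-order equation on vacuum {\it locally rotationally symmetric} (LRS) class II space-times. We lower the order to three and extend the variable and its third-order equation, with sources, to rotating Kerr--NUT--(A)dS backgrounds. We then prove that order three is optimal, by classifying the decoupled second-order equations for radiative local variables with rational coefficients and any number of derivatives. On class II backgrounds with non-zero mass and non-constant area radius, only the Bardeen--Press and Regge--Wheeler equations occur. On non-degenerate rotating backgrounds, only the Teukolsky equations occur. In particular, no such variable satisfies a decoupled Regge--Wheeler equation on Kerr.
\end{abstract}

\pacs{04.25.Nx, 04.20.-q, 04.70.Bw}
\maketitle

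\section{Introduction}

On a {\it locally rotationally symmetric} (LRS) space-time, the 1+1+2 formalism \cite{CB} splits the perturbed Weyl tensor into {\it gravito-electromagnetic} (GEM) 2-tensors, 2-vectors and scalars. For vacuum class II backgrounds, Burston decoupled the 2-tensor with a wave equation \cite{BI}. In \cite{BII}, hereafter Paper II, he also decoupled a combination $\Psi_\mu$ of the 2-vector and the shears, but with an equation of order four. Fernandes and Lun \cite{FL} had earlier obtained gauge-invariant equations of every spin weight on Schwarzschild, together with the transformations linking them to the Bardeen--Press \cite{BP} and Regge--Wheeler \cite{RW} equations.

With rotation, the extreme Weyl scalars still decouple \cite{Teu}. The known equations for the other scalars involve further perturbed quantities unless a gauge is imposed \cite{AA,Ara}. The space-time versions of Chandrasekhar's transformation \cite{Cha} give Regge--Wheeler type equations which remain coupled to the Teukolsky variable \cite{DHRK,Ma,GKS,FST}, and removing this coupling by a choice of radial weights is an overdetermined problem \cite{SRT}. Recent work explains the known decouplings geometrically \cite{Gre,Per}. The closest classification we know of is that of Lenzi and Sopuerta \cite{LS}. It treats one harmonic at a time in spherical symmetry, for variables containing at most one derivative of the metric perturbation.

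In Section \ref{s:back} we describe the backgrounds and define local variables. Section \ref{s:gem} gives a covariant third-order equation for $\Psi_\mu$, and Section \ref{s:new} extends it to rotating backgrounds. Both use repeated null differentiation, as in \cite{FL,Cha,DHRS}. Section \ref{s:dec} contains the main result, Theorem \ref{t:main}, which lists all decoupled second-order equations with no bound on the number of derivatives in the variable. It implies that the third-order equations cannot be improved.

The 1+1+2 notation is that of Paper II. The symbols $\Psi_0,\ldots,\Psi_4$ denote Newman--Penrose scalars.

\section{The background space-times and the first-order perturbations}\label{s:back}

A vacuum LRS class II background is described by the scalars $\{\mathcal A,\phi,\Sigma,\theta,\ce,\Lambda\}$. If $\ce\neq0$ and the area radius $r$ is not constant, then locally
\begin{eqnarray}
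\fl \rmd s^2=-\frac{\D}{r^2}\rmd\tau^2+\frac{r^2}{\D}\rmd r^2+r^2\rmd\Omega_\ve^2,\qquad \D=\ve r^2-2Mr-\frac\Lambda3r^4,\qquad M\ne0, \label{kot}
\end{eqnarray}
where $\rmd\Omega^2_\ve$ has constant curvature $\ve$. Here we put $H:=r^2\pa_\tau$.

The {\it rotating} backgrounds are the Kerr--NUT--(A)dS metrics in Carter's form \cite{Car},
\begin{eqnarray}
\fl \rmd s^2=\frac{Y(\rmd\tau-r^2\rmd\varphi)^2-\D(\rmd\tau+y^2\rmd\varphi)^2}{r^2+y^2}+(r^2+y^2)\Bigl(\frac{\rmd r^2}{\D}+\frac{\rmd y^2}{Y}\Bigr),\label{car}\\
\fl \D=k-2Mr+\ve r^2-\frac\Lambda3r^4,\qquad Y=k+2Ny-\ve y^2-\frac\Lambda3y^4,\nn
\end{eqnarray}
with real parameters. Here $H:=r^2\pa_\tau+\pa_\varphi$. We assume the non-degeneracy conditions
\begin{eqnarray}
M\neq0,\qquad \Theta:=\ve^2+\frac43k\Lambda\neq0. \label{nd}
\end{eqnarray}
Kerr--(A)dS has $N=0$, $k=a^2$ and $\Theta=(1+\Lambda a^2/3)^2$, so all its rotating black holes are included, extremal or not. We set $\eta=\rmi y$ and $\tilde M=\rmi N$. A tilde denotes the replacement $(r,M)\to(\eta,\tilde M)$, so that $Y=\tD$. A prime denotes $\pa_r$, or $\pa_\eta$ on functions of $\eta$.

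For an integer $b$, define
\begin{eqnarray}
\fl \cR_b:=\pa_r\D\pa_r-\frac{H^2+2bG}{\D}-\frac{b^2\D'^2}{4\D}+\frac{2b^2+1}{6}\D'',\qquad G:=H'\D-\frac12H\D'. \label{Rb}
\end{eqnarray}
The operator $r\cR_br^{-1}$ has the same form in the variable $z=1/r$, with $\D$ and $H$ replaced by $z^4\D$ and $-z^2H$. We can therefore treat $r=\infty$ as a finite point.

We consider gravitational perturbations ($s=2$) and also test Maxwell fields ($s=1$). The Teukolsky operators on \eref{car} are \cite{Teu,DF,STU}
\begin{eqnarray}
T_{b,\sigma}:=\cR_b-\tilde\cR_\sigma\qquad\mbox{with}\qquad |b|=|\sigma|=s,
\end{eqnarray}
and we write $\cs$ for the angular part $\tilde\cR_\sigma$. In the Kinnersley frame, $\D\Psi_0$ satisfies the equation with $b=2$. On \eref{kot} the corresponding Bardeen--Press operators are $\cR_{\pm s}-\cs$. There $\cs$ has the eigenvalue $\la_0+\ve(1-s^2)/3$ on the spin-weighted harmonic derived from a scalar harmonic with Laplace eigenvalue $-\la_0$.

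Each Teukolsky equation governs a Hertz potential \cite{KC,Wal,Ara}. That is, a differential operator maps its solutions $\psi$ to complex solutions $h[\psi]$ of the linearized vacuum equations, or to Maxwell potentials if $s=1$. This operator commutes with the isometries, and its coefficients are rational up to an overall factor.

A {\it local variable} is a quantity $\chi=Ph$, where $P$ is a linear differential operator of any finite order and of the following kind.
\begin{itemize}
\item On \eref{car}, $P$ is scalar valued. Up to an overall factor, its coefficients are rational functions of $r$ and $y$.
\item On \eref{kot}, $P$ is LRS covariant and takes values in scalars of some spin weight. Up to an overall factor, its coefficients are rational functions of $r$.
\end{itemize}
Gauge invariance is not required. We call $\chi$ {\it radiative} if $Ph[\psi]\neq0$ for some Hertz potential. This excludes little. On Kerr, for example, $M\cl_{\pa_\tau}h$ is a combination of Hertz solutions and a pure gauge term \cite{AAB}, so a gauge-invariant variable which is not radiative is time independent for every perturbation.

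A {\it decoupled equation} for $\chi$ is a non-zero scalar linear differential operator $L$ on space-time such that $L\chi=0$ for all local source-free perturbations.

\section{The first-order complex 1+1+2 GEM system}\label{s:gem}

Let $\Phi_\mu$ and $\Phi_{\mu\nu}$ be the complex GEM 2-vector and 2-tensor, $\Lambda_{\mu\nu}$ the complex shear and $K$ the Gaussian curvature of the 2-sheets. The variables of Paper II are
\begin{eqnarray}
\Psi_\mu=(\delta^2+K)\Phi_\mu+3\rmi\,\ce\,{\epsilon_\mu}^\alpha\delta^\beta\Lambda_{\alpha\beta},\qquad \Gamma_\mu=\delta^\alpha\Phi_{\mu\alpha}.
\end{eqnarray}
Let $J$ denote $\rmi{\epsilon_\mu}^\alpha$ acting on 2-vectors, so that $J^2=1$. With Lie derivatives projected onto the sheets, put
\begin{eqnarray}
\fl \cl_\pm=\cl_u\pm J\cl_n,\qquad \kappa_\pm=\Sigma+\frac13\theta\pm J\mathcal A,\qquad \vt_\pm=\frac13\theta-\frac12\Sigma\pm\frac12J\phi,\nn\\
\fl \cp=\cl_-+2\kappa_-+\vt_-,\qquad \cq=\cl_+-\kappa_++5\vt_+,\qquad \mathfrak f=\delta^2+K+3\ce .\nn
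\end{eqnarray}
Add $J$ times the propagation equation for $\Psi_\mu$ in Paper II to its evolution equation. Together with the equation for $\Gamma_\mu$ given there, this yields the closed system
\begin{eqnarray}
\cp\,\Gamma=-\frac12J\Psi+S_1,\qquad \cq\,\Psi=-2J\mathfrak f\,\Gamma+S_2. \label{sys}
\end{eqnarray}
In terms of the energy-momentum sources of Paper II, $S_1=\delta^\alpha\mathcal F_{\mu\alpha}$ and $S_2=(\delta^2+K)(\mathcal F+J\mathcal G)_\mu$. We also set $S_3=(\cp+2\vt_-)S_2-2J\mathfrak fS_1$.

\begin{theorem}\label{t:lrs}
On every vacuum LRS class II background,
\begin{eqnarray}
\fl (\cp-\kappa_-+4\vt_-)\bigl[(\cp+2\vt_-)\cq-\mathfrak f\bigr]\Psi+3\ce\vt_-\Psi=6J\ce\vt_-S_1+(\cp-\kappa_-+4\vt_-)S_3. \label{third}
\end{eqnarray}
\end{theorem}

\pf The background Bianchi and Raychaudhuri equations give $\cl_-\ce=-3\vt_-\ce$ and $\cl_-\vt_-=\kappa_-\vt_--\vt_-^2$. The sheets expand homothetically, so $(\cl_-+2\vt_-)(\delta^2+K)=(\delta^2+K)\cl_-$. Hence, as operators,
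\begin{eqnarray}
(\cp+2\vt_-)\mathfrak f=\mathfrak f\,\cp-3\ce\vt_-,\qquad (\cp-\kappa_-+4\vt_-)\,\ce\vt_-=\ce\vt_-\cp.\nn
\end{eqnarray}
Applying $\cp+2\vt_-$ to the second equation of \eref{sys} and using the first gives
\begin{eqnarray}
\bigl[(\cp+2\vt_-)\cq-\mathfrak f\bigr]\Psi=6J\ce\vt_-\Gamma+S_3. \label{rec}
\end{eqnarray}
Now apply $\cp-\kappa_-+4\vt_-$ and use the first equation again. \eop

The harmonic equations of Paper II are singular where the eigenvalue of $\mathfrak f$ vanishes, and \eref{third} has no such singularity. If $\ce=0$ or $r$ is constant, then \eref{rec} is already a decoupled wave equation. From now on, ``class II'' refers to the remaining backgrounds \eref{kot}. On these, \eref{third} amounts to the Regge--Wheeler equation for a null derivative of $\Psi_\mu$, a relation known on Schwarzschild \cite{FL,DHRS}.

\section{New dependent GEM variables}\label{s:new}

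On either \eref{kot} or \eref{car}, let $D=\pa_r-H/\D$, which is a principal null vector. The Teukolsky equation with source $S$ reads
\begin{eqnarray}
\Bigl[\D D^2+(2H-\D')D-3H'+\frac12\D''-\cs\Bigr](\D^2\Psi_0)=S. \label{teu}
\end{eqnarray}
Choose a root $r_0$ of $\D$, possibly complex. In class II we take $r_0=0$. For a rotating black hole the inner horizon is a natural choice. With $x=r-r_0$, define the gauge-invariant variables
\begin{eqnarray}
U_j:=X^j\bigl(x^{-3}\D^2\Psi_0\bigr),\qquad X:=x^2D,\qquad j=0,\ldots,4.
\end{eqnarray}

The variable $U_1$ extends the GEM vector of Paper II. Indeed, in class II choose the frame in which $u-n$ is a constant multiple of $D$. On the $J=1$ eigenspace we then have $\kappa_-=0$ and $\cp=r^{-1}\cl_-r$, while $r\Gamma$ is a constant times the angular derivative of $U_0$. By \eref{sys} without sources, the $J=1$ part of $\Psi_\mu$ is a function of $r$ times the angular derivative of $U_1$. The $J=-1$ part is obtained from $\Psi_4$ in the same way. With rotation, a Bianchi identity expresses $U_1$ as an angular derivative of $\Psi_1$ plus multiples of the shear and of $\Psi_0$.

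\begin{theorem}\label{t:rot}
Let $A=\D/x^4$ and $C=H/x^2$, and let a dot denote $x^2\pa_r$. Each $U_j$ satisfies the decoupled third-order equation
\begin{eqnarray}
\fl \Bigl\{AX^2+(2C+j\dot A)X+(2j-1)\dot C+\frac{j^2-j-1}{2}\ddot A-\cs\Bigr\}XU_j\nn\\
+(j+1)(j-3)\bigl[2H(r_0)-(j-1)\D'(r_0)\bigr]U_j=X^{j+1}(x^{-3}S). \label{hier}
\end{eqnarray}
\end{theorem}

\pf We have $D(x^3U_0)=3x^2U_0+xXU_0$ and $D^2(x^3U_0)=6xU_0+4XU_0+x^{-1}X^2U_0$. So \eref{teu} becomes
\begin{eqnarray}
\Bigl[AX^2+(2C-\dot A)X-3\dot C+\frac12\ddot A-\cs\Bigr]U_0=x^{-3}S.\nn
\end{eqnarray}
In the variable $1/x$, the dot is minus the derivative and $C$ is quadratic. Since $\D(r_0)=0$, the polynomial $A$ is only cubic. Thus $\ddot C=2H(r_0)$, the third dot derivative of $A$ is $-6\D'(r_0)$, and all higher derivatives vanish.

Apply $X^n$ with $n=j+1$, noting that $X$ commutes with $\cs$. Leibniz's rule leaves only the terms in $X^{n+2}U_0,\ldots,X^{n-1}U_0$. The first three give the braces in \eref{hier}. The coefficient of the last is
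\begin{eqnarray}
\fl -n(n-1)(n-2)\D'(r_0)+n(n-1)\bigl[2H(r_0)+3\D'(r_0)\bigr]-n\bigl[6H(r_0)+3\D'(r_0)\bigr],\nn
\end{eqnarray}
which equals $n(n-4)[2H(r_0)-(n-2)\D'(r_0)]$. \eop

For the GEM vector the equation is
\begin{eqnarray}
\fl \Bigl\{AX^2+(2C+\dot A)X+\dot C-\frac12\ddot A-\cs\Bigr\}XU_1-8H(r_0)U_1=X^2(x^{-3}S). \label{vec}
\end{eqnarray}
In class II, $H(r_0)=0$ and \eref{vec} is the Regge--Wheeler equation for $U_2$. For $j=3$, \eref{hier} is a wave equation for $U_4$, which expresses the Teukolsky--Starobinsky identity.

\section{Decoupling with a wave equation}\label{s:dec}

On the rotating backgrounds, define
\begin{eqnarray}
W_\pm:=(M\mp\tilde M)\frac{r\pm\eta}{(r\mp\eta)^2}.
\end{eqnarray}
Then $T_{0,0}+2W_\pm$ are the Fackerell--Ipser operator \cite{FI} and its complex conjugate.

\begin{theorem}\label{t:main}
Suppose that a radiative local variable has a decoupled equation $L$ of order at most two. After multiplying the variable and the equation by functions, the following holds.
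\begin{enumerate}
\item On \eref{kot}, $L$ acts on the harmonic amplitudes as a Bardeen--Press operator or as the Regge--Wheeler operator $r^2(\Box-2\Lambda/3+2s^2M/r^3)$.
\item On \eref{car} with $s=2$, $L$ is one of the four Teukolsky operators $T_{\pm2,\pm2}$.
\item On \eref{car} with $s=1$, $L$ is one of the four Teukolsky operators $T_{\pm1,\pm1}$ or one of the two Fackerell--Ipser operators.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:opt}
On \eref{kot}, the least order of a decoupled equation for either eigen-component of $\Psi_\mu$ is three. For the variables $U_j$ the least orders are as follows.
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $U_0$ & $U_1$ & $U_2$ & $U_3$ & $U_4$\\
\hline
class II & 2 & 3 & 2 & 3 & 2\\
rotating & 2 & 3 & 3 & 3 & 2\\
\hline
\end{tabular}
\end{center}
\end{corollary}

The proof uses a formal high-frequency expansion to find the first-derivative terms of $L$ and then its potential. The remaining candidates are tested at their singularities. This last step adapts the trivial-monodromy method from the theory of Darboux transformations \cite{DG,CFV}. Formulae are written for the rotating case. In class II one sets $m=0$ and omits everything that depends on $\eta$, with $T_{b,\sigma}$ read as $\cR_b-\la$.

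\subsection{Harmonic expansions}\label{ss:harm}

Fix a Hertz map on which $\chi$ does not vanish. Let $T=T_{b_0,\sigma_0}$ be its Teukolsky operator, and write $\chi=Q\psi$. Modulo left multiples of $T$, every operator has a unique normal form of order at most one in $\pa_r$. By the Cauchy--Kovalevskaya theorem, an operator annihilates all solutions of $T\psi=0$ exactly when its normal form is zero. Hence $LQ$ is a left multiple of $T$.

Take $Q$ in normal form. Its principal symbol is not divisible by that of $T$, which is an irreducible quadratic form. So the symbol of $T$ divides that of $L$. Thus $L$ has order exactly two, and we scale it to have the same principal part as $T$.

This $L$ is unique, since the difference of two choices would be an equation of lower order. It therefore inherits the symmetries of $Q$. Its coefficients are the unique solution of a linear algebraic system with rational entries, so they are rational.

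Replace $\pa_\tau$, $\pa_\varphi$ and $\cs$ by indeterminates $c=(\om,m,\la)$ of degrees $1,1,2$. In class II, $Q$ is then a power of a spin raising or lowering operator, which we drop, times a radial operator polynomial in $c$. Put
\begin{eqnarray}
R:=H^2+\la\D=a_4r^4+a_2r^2-2M\la r+a_0,\\
a_4=\om^2-\frac\Lambda3\la,\qquad a_2=2\om m+\ve\la,\qquad a_0=m^2+k\la,\nn
\end{eqnarray}
with $k=0$ in class II. Let $p$ and $\tilde p$ be the symbols of $\D\pa_r$ and $\tD\pa_\eta$. Symbols restricted to the null cone form the graded ring
\begin{eqnarray}
\co=\C(r,\eta)[c,p,\tilde p]\big/(p^2-R,\ \tilde p^2-\tilde R).\nn
\end{eqnarray}
Eliminating $\la$ identifies $\co$ with the ring of the quadric cone
\begin{eqnarray}
(p+H)(p-H)/\D=(\tilde p+\tilde H)(\tilde p-\tilde H)/\tD, \label{cone}
\end{eqnarray}
or with $\C(r)[\om,p]$ in class II. It is a normal domain. The null geodesic flow is the derivation $V=p\,\pa_r-\tilde p\,\pa_\eta$, taken at fixed $c$.

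For $\psi=\exp\int w\,\rmd r/\D$, the equation $\cR_b\psi=\la\psi$ is a Riccati equation for $w$. It has a formal solution $w=p+w_0+w_{-1}+\cdots$, with $w_i$ of degree $i$. The terms of degrees one and zero give
\begin{eqnarray}
w_0=\frac{bG}{p}-\frac{\D p'}{2p},\label{w0}\\
\frac{2p\,w_{-1}}{\D}+Z+b\,p\Bigl(\frac GR\Bigr)'+b^2\Bigl(\frac{G^2}{\D R}-\frac{\D'^2}{4\D}+\frac{\D''}{3}\Bigr)=0,\label{w1}
\end{eqnarray}
where $Z$ does not depend on $b$. From $p^2=H^2+\la\D$ one also finds
\begin{eqnarray}
p\,\pa_r\log\frac{p+H}{\sqrt\D}=\frac G\D,\label{id1}\\
\frac{G^2}{\D R}-\frac{\D'^2}{4\D}=\frac{H'^2-p'^2}{\la}=\frac{pp''-HH''}{\la}-\frac{\D''}{2}.\label{id2}
\end{eqnarray}

Let $\psi$ be the product of the radial and angular formal solutions for $T$. Then $Q\psi=q(1+\rho_{-1}+\cdots)\psi$, where $0\neq q\in\co$ is the principal symbol of $Q$ and $q\rho_{-1}\in\co[1/R\tilde R]$. If $\ell$ is the first-order symbol of $L-T$, the leading term of $LQ\psi=0$ is
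\begin{eqnarray}
2Vq+\ell q=0. \label{tr}
\end{eqnarray}

\subsection{The first-derivative terms}

Over an algebraic closure of $\C(c)$, the quartics $R$ and $\tilde R$ have simple roots. So $p^2=R$ and $\tilde p^2=\tilde R$ define elliptic curves $E$ and $\tilde E$, on which $p\pa_r$ and $\tilde p\pa_\eta$ have neither zeros nor poles.

\begin{lemma}\label{l:iso}
No algebraic curve in $E\times\tilde E$ is invariant under $V$.
\end{lemma}

\pf Such a curve would be an unramified cover of both factors. They would then be isogenous, and their $j$-invariants would be algebraically dependent over $\C$ by the modular equation.

The quartics $R$ and $\tilde R$ have the same quadratic invariant $I_2=a_2^2+12a_4a_0$. Their cubic invariants are
\begin{eqnarray}
I_3=72a_4a_2a_0-2a_2^3-108M^2a_4\la^2\nn
\end{eqnarray}
and $\tilde I_3=I_3+108(M^2+N^2)a_4\la^2$. The $j$-invariants are non-constant functions of $I_3^2/I_2^3$ and $\tilde I_3^2/I_2^3$. It is therefore enough to show that $a_2$, $a_2^2-4a_4a_0$ and $a_4\la^2$ are algebraically independent.

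Their lowest terms in $\la$ are $2\om m$, $4\la d$ and $\om^2\la^2$, where $d=\ve\om m-k\om^2+\Lambda m^2/3$ is non-zero by \eref{nd}. By homogeneity, a dependence among these would make $(d/\om)^2$ a constant multiple of $\om m$. This is impossible. \eop

When $N=0$ the angular motion has a second factorization, which must be allowed for. Since $\Theta\ne0$, we can write $\tD=f_1f_2$, where $f_1,f_2$ form a basis of the span of $1$ and $\eta^2$. Then $\tilde H=k_1f_1+k_2f_2$, with $k_1,k_2$ independent linear forms in $\om,m$. Define
\begin{eqnarray}
H_*=k_1f_1-k_2f_2=:\om_*\eta^2+m_*,\qquad \la_*=\la+4k_1k_2 .\nn
\end{eqnarray}
Then $\om_*\neq0$ and $\tilde R=H_*^2+\la_*\tD$. So the angular versions of \eref{id1} and \eref{id2} also hold for $H_*$, $\la_*$ and $G_*=H_*'\tD-\frac12H_*\tD'$.

Write $f_1'f_2-f_1f_2'=2\mu\eta$, with $\mu$ constant. Then $\tilde G=\mu\eta H_*$ and $G_*=\mu\eta\tilde H$. Using $\tD\tilde R'-\tD'\tilde R=2\tilde H\tilde G$, we obtain
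\begin{eqnarray}
\frac{\tilde GG_*}{\tD\tilde R}=\mu\Bigl[1-\frac{\eta\tD'}{2\tD}-\tilde p\Bigl(\frac{\eta}{\tilde p}\Bigr)'\Bigr]. \label{id3}
\end{eqnarray}

\begin{lemma}\label{l:fac}
There are rational functions $g$ and $F$ and unique integers $n,\tilde n,n_*$ such that
\begin{eqnarray}
q=g(r,\eta)\,F(c)\,(p+H)^n(\tilde p+\tilde H)^{\tilde n}(\tilde p+H_*)^{n_*}. \label{fac}
\end{eqnarray}
The last factor is absent, and we set $n_*=0$, unless the background is rotating with $N=0$.
\end{lemma}

\pf By \eref{tr}, every prime divisor of $q$ is invariant under $V$. A prime containing no non-zero polynomial in $c$ would give an invariant curve in $E\times\tilde E$, or a zero of $p\pa_r$ on $E$ in class II. So each prime divides an irreducible polynomial $F_1(c)$.

The element $F_1$ remains prime in $\co$ unless $R$, $\tilde R$ or $R\tilde R$ becomes a square modulo $F_1$. In each of these cases, $R$ or $\tilde R$ is the square of a polynomial in its variable at every point of $F_1=0$.

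For $\la\ne0$, the quartic $R$ has a linear term and no cubic term. It is then a square only if $a_4=0$ and $M^2\la^2=a_2a_0$. This is impossible in class II, where $a_0=0$. In the rotating case it fails at a generic point of $a_4=0$, because $a_2a_0$ depends on $m$ there. The same applies to $\tilde R$ if $N\neq0$. If $N=0$, then $\tilde R=k_1^2f_1^2+(2k_1k_2+\la)f_1f_2+k_2^2f_2^2$. Outside the set $a_4=a_0=0$, which has codimension two, this is a square only if $\la\la_*=0$.

So only $\la$ and $\la_*$ can split. The primes over $\la_*$ are the principal ideals $(\tilde p\pm H_*)$. In class II the primes over $\la$ are $(p\pm H)$. In the rotating case they are the four planes $p=\pm H$, $\tilde p=\pm\tilde H$ of the cone \eref{cone}. A combination of these planes is principal exactly when the two rulings occur with equal total multiplicity. Such combinations are freely generated by the divisors of $\la$, $p+H$ and $\tilde p+\tilde H$. Since the units of $\co$ are functions of $r$ and $\eta$, \eref{fac} follows. \eop

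Rescale $\chi$ so that $g=\D^{-n/2}\tD^{-(\tilde n+n_*)/2}$. The coefficients of $L$ remain rational. Equations \eref{id1} and \eref{tr} now determine $\ell$, and hence
\begin{eqnarray}
L=T_{b,\sigma}+\frac{2n_*G_*}{\tD}+B(r,\eta),\qquad b=b_0+n,\qquad \sigma=\sigma_0+\tilde n, \label{L}
\end{eqnarray}
where the rational function $B$ does not depend on $c$.

\subsection{An equation for the potential}

By \eref{id1}, the expansion of $\D\pa_r\log(Q\psi)$ begins with $p$ and the term \eref{w0} for the new value of $b$. Its next term is $w_{-1}+\D\pa_r\rho_{-1}$, where $w_{-1}$ belongs to $\psi$. The angular expansion is analogous, with $\sigma\tilde G+n_*G_*$ in place of $bG$.

Subtract the degree zero part of $T\psi/\psi$ from that of $LQ\psi/Q\psi$, using the form \eref{w1}. The terms containing $\rho_{-1}$, and those linear in $G$, $\tilde G$ or $G_*$, lie in the image of $V$. Reducing the others with \eref{id2} and \eref{id3} gives
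\begin{eqnarray}
\fl B+\alpha\Bigl(\frac{2\om H}{\la}+\frac{\D''}{6}\Bigr)-\beta\Bigl(\frac{2\om\tilde H}{\la}+\frac{\tD''}{6}\Bigr)+n_*^2\frac{2\om_*H_*}{\la_*}+n_*g_*(\eta)=V\rho, \label{star}
\end{eqnarray}
where $\alpha=s^2-b^2$ and $\beta=s^2-\sigma^2$. The function $g_*$ is a constant linear combination of $1$, $\eta\tD'/\tD$, $\tD'^2/\tD$ and $\tD''$. By \eref{fac}, $\rho$ is an element of $\co[1/R\tilde R]$ divided by a polynomial in $c$.

The next two lemmas are used to solve \eref{star}.

\begin{lemma}\label{l:pole}
Along each line $r=r_1$, including $r_1=\infty$, the pole of $B$ has order at most two, and the coefficient of the double pole is constant. The same holds along each line $\eta=\eta_1$. In class II the pole at $r=0$ is at most simple, and $L$ has a non-zero formal solution there of the form $r^e(1+O(r))$ with $2e\in\mathbb Z$.
\end{lemma}

\pf We may take $r_1$ finite. Give $c$ generic numerical values, and suppose first that $H(r_1)\neq0$.

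The radial equation has two independent formal solutions at $r_1$. They are power series if $\D(r_1)\ne0$. If $\D(r_1)=0$, they are power series multiplied by $\D^{\mp b_0/2}\exp(\pm\int H\rmd r/\D)$. The recursion for these series is solvable because its leading coefficient, $(i+1)[\pm2H(r_1)+(i+1\mp b_0)\D'(r_1)]$, never vanishes.

On separated solutions, $Q$ acts as a non-zero combination of $1,\pa_r,\pa_\eta,\pa_r\pa_\eta$. It cannot annihilate all products of two independent radial and two independent angular solutions. So $L$ has a non-zero formal solution $(r-r_1)^e(\chi_0(\eta)+\cdots)$, multiplied by the exponential if $\D(r_1)=0$.

If $\D(r_1)\ne0$, the operator $L-B$ lowers the order in $r-r_1$ by at most two, with leading coefficient $e(e-1)\D(r_1)$. If $\D(r_1)=0$, it lowers the order by at most one once the exponential is removed. This proves the claim about $B$. The argument for $\eta$ is the same, since $G_*/\tD$ has only simple poles.

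The only point with $H(r_1)=0$ is $r=0$ in class II. It is a regular singular point with exponents $\pm s/2$, and $\cR_b$ lowers orders there by at most one. Either $Q$ does not annihilate the Frobenius solution $r^{s/2}(1+\cdots)$, or it maps the second solution to a non-zero series without logarithms. Both remaining claims follow. \eop

\begin{lemma}\label{l:one}
Let $f\in\C(r)$ have poles of order at most two, including at infinity, and in class II at most a simple pole at $0$. Suppose that $f+ur^2+v=p\,\pa_r\rho$ for a rational function $\rho$ on $E$, where $u$ and $v$ depend only on $c$. Then, up to a constant, $\rho=\sum_ih_i\,p/(r-r_i)$, where the $r_i$ are the finite poles of $f$ and the $h_i$ depend only on $c$. Moreover,
\begin{eqnarray}
f+ur^2+v=\sum_ih_i\Bigl[-\frac{R(r_i)}{(r-r_i)^2}-\frac{R'(r_i)}{2(r-r_i)}+a_4(r^2-r_i^2)\Bigr]. \label{one}
\end{eqnarray}
In particular, $h_iR(r_i)$ and $h_iR'(r_i)$ are independent of $c$.
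\end{lemma}

\pf The part of $\rho$ which is even in $p$ must be constant. Write the odd part as $hp$, so that $p\pa_r\rho=Rh'+R'h/2$. A pole of $h$ of order $i$ produces one of order $i+1$, or of order $i$ at a root of $R$. The only root of $R$ which is independent of $c$ is $r=0$ in class II. So $h$ has at most simple poles, located at the $r_i$.

Growth $h\sim r^i$ with $i\geq0$ would produce $r^{i+3}$, so $h$ vanishes at infinity. Expanding $R$ about each $r_i$ gives \eref{one}. \eop

\subsection{LRS class II backgrounds}

We prove part (i) of Theorem \ref{t:main}. Apply Lemma \ref{l:one} to \eref{star}, with $f=B+\alpha\D''/6$, $u=2\alpha\om^2/\la$ and $v=0$. If $h_i\neq0$, then $R(r_i)$ and $R'(r_i)$ are linearly dependent over $\C$. This means that $r_i=0$ or $\ve r_i=3M$.

In the second case, the constant term of \eref{one} shows that $h_ia_4$ is independent of $c$. So is $h_iR(r_i)=h_i(a_4r_i^4+M\la r_i)$. Since $a_4/\la$ is not constant, $h_i=0$.

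Only $r_i=0$ remains, and there $h_i$ is a constant multiple of $1/\la$. The coefficient of $r^2$ in \eref{one} gives $h_i=2\alpha/\la$. Therefore
\begin{eqnarray}
B=(s^2-b^2)\Bigl(\frac{2M}{r}-\frac\ve3\Bigr).
\end{eqnarray}
The indicial equation of $L$ at $r=0$ is now $(2e)^2=4s^2-3b^2$. By Lemma \ref{l:pole} the right-hand side is the square of an integer. For $s=1,2$ this forces $b=\pm s$ or $b=0$. In particular, the GEM vector values $s=2$, $b=\pm1$ would require $13$ to be a square.

The case $b=\pm s$ gives the Bardeen--Press operators. The case $b=0$, with $\la=\la_0+\ve(1-s^2)/3$, gives the Regge--Wheeler operator. \eop

\subsection{Rotating backgrounds: the potential}

\begin{lemma}\label{l:pot}
On a rotating background, $n_*=0$, $b^2=\sigma^2$ and
\begin{eqnarray}
L=T_{b,\sigma}+\gamma_+W_++\gamma_-W_-,\qquad \gamma_++\gamma_-=2(s^2-b^2), \label{cand}
\end{eqnarray}
where $\gamma_\pm=e_\pm(e_\pm-1)$ for integers $e_\pm\geq1$.
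\end{lemma}

\pf {\it Location of the poles.} Suppose that $B$ has a pole along an irreducible curve $f(r,\eta)=0$ which is neither a coordinate line nor $r=\pm\eta$. Then so does $\rho$.

Compare the leading polar coefficients in \eref{star} and take norms over the signs of $p$ and $\tilde p$. It follows that $Rf_r^2-\tilde Rf_\eta^2$, as a polynomial in $c$ over the function field of the curve, divides a power of $R\tilde R$ times a non-zero element of $\C[c]$. It is coprime to $R$ and $\tilde R$, which are irreducible and not proportional. So it is proportional to an element of $\C[c]$.

Write the curve locally as $\eta(r)$. We have shown that $g_1R+g_2\tilde R$ is constant along it, for functions with $g_1=-\eta'^2g_2\neq0$. Differentiate $g_1H^2+g_2\tilde H^2$ and substitute $\om=(H-\tilde H)/(r^2-\eta^2)$. The coefficient of $H\tilde H$ gives $g_1r=g_2\eta\eta'$. Hence $r\eta'=-\eta$, and $r\eta$ is a non-zero constant $\zeta$. The ratio of the coefficients of $\la$ and $m^2$ in $g_1R+g_2\tilde R$ is then
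\begin{eqnarray}
\frac{\eta^2\D-r^2\tD}{\eta^2-r^2}=k+\frac{\Lambda\zeta^2}{3}-2\zeta\,\frac{M\eta-\tilde Mr}{\eta^2-r^2}.\nn
\end{eqnarray}
This is not constant on $r\eta=\zeta$, because $M\ne0$. So no such curve exists.

{\it The lines $r=\pm\eta$.} Near a generic point of $r=\eta$, the operator $L$ has a non-zero meromorphic solution $Q\psi$, of some integer order $e$ in $r-\eta$. On this line $\D-\tD=-2(M-\tilde M)r\neq0$. The leading term of the equation shows that $B-e(e-1)W_+$ has at most a simple pole. The same holds on $r=-\eta$, and this defines $\gamma_\pm$. Put $\gamma=\gamma_++\gamma_-$.

Direct differentiation gives
\begin{eqnarray}
V\Bigl(\frac{p\mp\tilde p}{r\mp\eta}\Bigr)=\frac{R'\pm\tilde R'}{2(r\mp\eta)}-\frac{R-\tilde R}{(r\mp\eta)^2}=a_4(r^2-\eta^2)+\la W_\pm. \label{idW}
\end{eqnarray}
Subtracting $\gamma_\pm/\la$ times these identities from \eref{star}, and renaming $\rho$, we obtain
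\begin{eqnarray}
\fl B_1+(2\alpha-\gamma)\frac{\om^2}{\la}r^2+\Bigl[2n_*^2\frac{\om_*^2}{\la_*}-(2\beta-\gamma)\frac{\om^2}{\la}\Bigr]\eta^2+v=V\rho, \label{star2}
\end{eqnarray}
where $v=2(\alpha-\beta)\om m/\la+2n_*^2\om_*m_*/\la_*$ and
\begin{eqnarray}
\fl B_1=B-\gamma_+W_+-\gamma_-W_-+\frac{\alpha\D''-\beta\tD''}{6}+\frac{\gamma\Lambda}{3}(r^2-\eta^2)+n_*g_*.\nn
\end{eqnarray}
By Lemma \ref{l:iso}, $V$ raises the order of every pole on $E\times\tilde E$, so $V\rho$ has no simple poles. Hence $B_1$ is regular along $r=\pm\eta$. Thus $B_1$ and $\rho$ have poles only over coordinate lines. Each is a finite sum of products of a function on $E$ with a function on $\tilde E$.

{\it Separation.} By Lemma \ref{l:pole}, the mixed terms in the partial fraction expansion of $B_1$ have only simple poles in each variable, possibly at infinity. All double residues of $(V\rho)\,\rmd r\,\rmd\eta/(p\tilde p)$ vanish, so these terms are absent. The left-hand side of \eref{star2} is therefore a function of $r$ plus a function of $\eta$.

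Modulo such sums, write $\rho=\sum\rho_i\tilde\rho_i$ with as few terms as possible. The span of the $\rho_i$ modulo constants is finite dimensional and stable under $p\pa_r$. Since $p\pa_r$ raises pole orders, this span is zero. So $\rho$ also separates, and Lemma \ref{l:one} applies in each variable.

The polynomial $R(r_i)$ contains $m^2$ and $R'(r_i)$ does not. So $h_i\neq0$ requires $R'(r_i)=0$ identically in $c$, that is, $r_i=0$ and $M=0$. Thus the radial part of $\rho$ is constant, and \eref{one} gives $2\alpha=\gamma$.

The same reasoning applies to $\eta$, except that for $N=0$ a term $h_0\tilde p/\eta$ with $h_0a_0\in\C$ is allowed. By \eref{one}, the square bracket in \eref{star2} is then a constant plus a constant multiple of $a_4/a_0$. But $a_0$ is coprime to $a_4\la\la_*$, and $\la$ is coprime to $\la_*$. Hence $h_0=0$, $n_*=0$ and $2\beta=\gamma$.

It follows that $v=0$ and $V\rho=0$. So $B_1=0$, which is \eref{cand}. \eop

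\subsection{Rotating backgrounds: the remaining candidates}

If $\gamma_+=\gamma_-=0$, then $b^2=\sigma^2=s^2$ and $L$ is a Teukolsky operator. Otherwise we may assume $e:=e_+\geq2$, since the reflection $(\eta,\tilde M,\sigma)\to-(\eta,\tilde M,\sigma)$ exchanges $W_+$ and $W_-$.

Give $\om$ and $m$ generic numerical values. The line $r=\eta$ is not characteristic. Near a generic point of it there are holomorphic conformal coordinates $(z,t)$ in which the line is $z=0$, with $t=r$ on it. After multiplying $\chi$ by $(\D\tD)^{1/4}$, the equation $L\chi=0$ becomes
\begin{eqnarray}
\fl (\pa_z^2-\pa_t^2+\mathcal V)\chi=0,\qquad \mathcal V=\Omega\,(Z_2+Z_1+Z_0)=-\frac{e(e-1)}{z^2}+\sum_{i\geq-1}v_i(t)z^i. \label{conf}
\end{eqnarray}
Here $\Omega\neq0$ is the conformal factor and $Z_i$ has degree $i$ in $(\om,m)$. In particular,
\begin{eqnarray}
Z_2=\frac{\tilde H^2}{\tD}-\frac{H^2}{\D},\qquad Z_1=\frac{2\sigma\tilde G}{\tD}-\frac{2bG}{\D}.\nn
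\end{eqnarray}

\begin{lemma}\label{l:mon}
In \eref{conf}, $v_{-1}=v_1=0$.
\end{lemma}

\pf We first arrange that $Q$ has a finite dimensional kernel on solutions of $T\psi=0$. Let $\pa_\pm=\D^{1/2}\pa_r\pm\tD^{1/2}\pa_\eta$. As an operator in $r$ and $\eta$, $T$ has principal part $\pa_+\pa_-$. Modulo $T$, the operator $Q$ is therefore a combination of pure powers of $\pa_+$ and of $\pa_-$.

We may replace $Q$ by $Q\cs^i$, which multiplies $q$ by $\la^i$. On the null cone, $\la$ is a Laurent polynomial in the symbol of $\pa_+$ with extreme powers $\pm2$. For large $i$, the highest powers $\pa_+^{n_+}$ and $\pa_-^{n_-}$ in $Q$ thus have $n_\pm\geq1$. The equations $T\psi=\pa_\pm Q\psi=0$ then express all derivatives of $\psi$ in terms of finitely many. So the kernel is finite dimensional.

Solutions $\psi$ are parametrized by two arbitrary holomorphic functions of $t$, their Cauchy data on $z=0$. Each gives a Laurent solution $\chi=\sum_{j\geq0}\chi_j(t)z^{1-e+j}$ of \eref{conf}, in which every $\chi_j$ is a linear differential expression in the data. The coefficients obey
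\begin{eqnarray}
j(j+1-2e)\chi_j=\pa_t^2\chi_{j-2}-\sum_{i\geq-1}v_i\chi_{j-2-i}. \label{recu}
\end{eqnarray}
So $\chi$ is determined by $\chi_0$ and $\chi_{2e-1}$.

Suppose the lemma fails, and let $l\in\{-1,1\}$ be the first odd index with $v_l\neq0$. For $0<j<2e-1$ the factor on the left of \eref{recu} is negative. By induction, $\chi_j$ is a differential expression in $\chi_0$ whose leading term is a positive multiple of
\begin{eqnarray}
\fl (-\pa_t^2)^{j/2}\chi_0\quad(j\mbox{ even}),\qquad v_l\,(-\pa_t^2)^{(j-2-l)/2}\chi_0\quad(j\mbox{ odd},\ j\geq l+2).\nn
\end{eqnarray}
For odd $j$, the leading contributions to the right of \eref{recu} come from $\pa_t^2\chi_{j-2}$ and $-v_l\chi_{j-2-l}$. They have the same sign and cannot cancel. This also holds at $j=2e-1$, where the left-hand side vanishes. So $\chi_0$ satisfies a non-trivial ordinary differential equation and lies in a finite dimensional space.

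On the other hand, $\chi_{2e-1}=0$ is a single linear ordinary differential equation for two functions. Near a generic $t$ it has an infinite dimensional space of solutions. An infinite dimensional subspace of these also has $\chi_0=0$, and hence $\chi=0$. This contradicts the finiteness of the kernel. \eop

We now finish the proof of Theorem \ref{t:main}. The coefficient $v_1$ is a polynomial in $(\om,m)$, so its homogeneous parts vanish separately. On the line, $\pa_z$ is proportional to $\nu=\D\pa_r+\tD\pa_\eta$. Hence $\nu(\Omega Z_2)=\nu(\Omega Z_1)=0$ there.

Take $\om=0$ and $m=1$, so that $Z_2=1/\tD-1/\D$ and $Z_1=b\D'/\D-\sigma\tD'/\tD$. The first condition gives $\nu\log\Omega=\D'-\D/t=\tD'-\tD/t$. The second then becomes
\begin{eqnarray}
b\Bigl(\D''-\frac{\D'}{t}\Bigr)=\sigma\Bigl(\tD''-\frac{\tD'}{t}\Bigr).
\end{eqnarray}
The coefficient of $1/t$ gives $bM=\rmi\sigma N$. Since $M\neq0$ and $N$ are real and $b^2=\sigma^2$, we conclude that $b=\sigma=0$.

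Thus $\gamma_++\gamma_-=2s^2$, with $\gamma_\pm\in\{0,2,6,12,\ldots\}$. For $s=1$ this leaves the Fackerell--Ipser operators, which proves (iii). For $s=2$ it leaves, up to the reflection, only
\begin{eqnarray}
L=T_{0,0}+2W_++6W_-. \label{last}
\end{eqnarray}

To exclude \eref{last}, set $\om=m=0$ and compare $L$ with $L_0=T_{0,0}+2W_+$. Both have $e=2$, and they have the same $v_{-1}$, which is zero. The coefficient of $\la$ in \eref{idW} shows that $L_0(r-\eta)^{-1}=0$; this is the Coulomb solution. It has $\chi_0\ne0$, so \eref{recu} with $j=1$ and $j=3$ gives $v_1=0$ for $L_0$.

However, $L-L_0=6(M+\tilde M)(r-\eta)/(r+\eta)^2$ vanishes to exactly first order on the line. Hence $v_1\neq0$ for $L$, which contradicts Lemma \ref{l:mon}. This proves (ii). \eop

\subsection{The least order of decoupling}

We prove Corollary \ref{c:opt}. The upper bounds come from \eref{teu}, Theorems \ref{t:lrs} and \ref{t:rot} and the remarks after \eref{vec}. The variable $U_0$ is radiative, since for a suitable Hertz map $\Psi_0$ is a Teukolsky--Starobinsky operator applied to the potential \cite{KC}. Its symbol has the form \eref{fac}, with $b=2$ in \eref{L}.

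On the null cone, the symbol of $X$ is $x^2(p-H)/\D=x^2\la/(p+H)$. So each $U_j$ is radiative, and by Section \ref{ss:harm} it has no equation of order below two. Each application of $X$ lowers $n$ in \eref{fac} by one. A second-order equation for $U_j$ would therefore have $b=2-j$. Theorem \ref{t:main} excludes $b=\pm1$ in all cases, and $b=0$ on rotating backgrounds.

Finally, in class II an angular derivative does not change $n$, so the result for $U_1$ applies to $\Psi_\mu$. \eop

The lower bounds use only the principal symbol $q$. They therefore persist if the variables are modified by local terms of lower order in the Hertz potential.

\section{Summary}

The GEM vector of Paper II satisfies a decoupled third-order equation, and so does its extension to Kerr--NUT--(A)dS space-times. Order three is optimal on all the backgrounds \eref{kot} and \eref{car}--\eref{nd}. On the remaining vacuum class II backgrounds a wave equation suffices. More generally, the only decoupled wave equations for radiative local gravitational variables are the Teukolsky equations and, in class II, the Regge--Wheeler equation.

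The classification concerns equations on space-time and variables with rational coefficients. It does not restrict reductions whose coefficients depend non-polynomially on the frequency or the separation constant, such as those of \cite{Cha,LS,NL}, nor equations which hold only in a special gauge \cite{AA}. We have not treated accelerating backgrounds or the non-rotating NUT metrics.

\end{document}
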